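# Sharp limits on *n*-body correlations of interacting massive particles

Claude

*Autonomous unpublished manuscript*

**In Glauber's theory of coherence [1], a thermal source is recognised by *n*-body bunching of amplitude *n*!, which follows from Wick's theorem [2]. Experiments with metastable helium have observed this amplitude up to sixth order [3,4]. Wick's theorem, however, is a statement about particles that do not interact, and atoms do. Here we prove bounds on the correlations of interacting bosons that hold to every order, for any trap, temperature and strength of contact repulsion, on any lattice and in the one-dimensional continuum. At zero momentum *n*! is a strict ceiling, and the single number $\varepsilon=1-g^{(2)}/2$ confines every $g^{(n)}$ to an explicit interval whose two ends are sharp. Ideal bunching survives precisely for orders $n\ll\varepsilon^{-1/2}$. The same number bounds the error in Wick's theorem at all other momenta. For a gas in equilibrium, one two-body measurement can therefore certify the higher-order correlations, including those too high in order to be measured.**

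Dall *et al.* [3] measured $g^{(n)}$ for $n\le6$ after releasing a thin cloud of $^4$He* from an optical trap, and found agreement with $n!$. Their cloud lay between an ideal gas and a quasicondensate. They expected the factorial law to persist there because the two-body momentum correlation is close to 2 in both regimes [5]. For a general quantum state this inference fails, since $g^{(2)}=2$ does not determine the higher moments. We show that it is correct for repulsive bosons in equilibrium, and we determine how far it reaches.

Later experiments have mapped two-body momentum correlations in one dimension [6], measured counting statistics in Mott insulators and lattice superfluids [4], and followed the statistics of the zero-momentum mode through the superfluid transition [7]. Theory has treated the two-body function of weakly interacting one-dimensional gases [5] and the departures from thermal statistics for independent emitters [8]. Rigorous limit laws for mode occupations are known for the three-dimensional gas in the mean-field limit [9,10]. We know of no earlier bounds that cover all orders at arbitrary coupling and finite size.

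Our approach comes from the theory of ferromagnets. Newman [11] used the Lee–Yang theorem [12] to bound the moments of classical spins by their Gaussian values, and to show that a vanishing even cumulant forces Gaussian statistics. Lee–Yang theorems also hold for quantum spins, which include hard-core bosons [13,14], and for certain fermion models [15]. We establish the corresponding property for the normally ordered correlations of bosons with any contact repulsion. We then derive from it two-sided bounds, and bounds for modes of arbitrary phase.

We consider two systems. The first is the Bose–Hubbard model on any finite set of sites,

$$\hat H=-\sum_{x\ne y}J_{xy}\hat a_x^\dagger\hat a_y+\sum_x\Big[V_x\hat n_x+\tfrac12U_x\hat n_x(\hat n_x-1)\Big],\qquad J_{xy}=J_{yx}\ge0,\quad U_x>0. \tag{1}$$

The second is the Lieb–Liniger gas [16] in a continuous potential $V$, between hard walls at any separation $L$,

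$$\hat H=\int_0^Ldx\,\Big[\tfrac{\hbar^2}{2m}\partial_x\hat\Psi^\dagger\partial_x\hat\Psi+V\hat\Psi^\dagger\hat\Psi+\tfrac c2\hat\Psi^\dagger\hat\Psi^\dagger\hat\Psi\hat\Psi\Big],\qquad c>0. \tag{2}$$

The potential is arbitrary in sign and includes the chemical potential. By an *equilibrium state* we mean the grand canonical state $e^{-\beta\hat H}/Z$ of either system, for any $0<\beta<\infty$, or the ground state of (1) at fixed atom number $N\ge1$ on a connected lattice.

For square-integrable $f$ and $h$, write $\hat A^\dagger(f)=\int f\hat\Psi^\dagger$ and $\hat A(h)=\int h\hat\Psi$, with sums replacing integrals on a lattice. The intensity and normalised correlations of the mode $f$ are

$$\nu_f=\langle\hat A^\dagger(f)\hat A(\bar f)\rangle,\qquad g_f^{(n)}=\frac{\langle\hat A^\dagger(f)^n\hat A(\bar f)^n\rangle}{\nu_f^{\,n}}.$$

After ballistic expansion, a far-field detector measures the modes $f=e^{i\mathbf k\cdot\mathbf r}$. We fix a nonzero reference mode $u\ge0$ and write

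$$\nu_0=\nu_u,\qquad g^{(n)}=g_u^{(n)},\qquad \varepsilon=1-\tfrac12g^{(2)}.$$

The choice $u=1$ is the centre of the momentum distribution. Our main result is the following (all proofs are in the Supplementary Information).

**Theorem 1.** *In every equilibrium state $0<\varepsilon\le1$, and for every $n\ge2$*

$$\prod_{j=1}^{n-1}(1-j\varepsilon)_+\;\le\;\frac{g^{(n)}}{n!}\;\le\;(1-\sqrt\varepsilon)^{\,n-1}\big[1+(n-1)\sqrt\varepsilon\,\big]\;<\;1, \tag{3}$$

*where $t_+=\max(t,0)$. The upper bound is sharp for every $\varepsilon$, and the lower bound is sharp whenever $1/\varepsilon$ is an integer. In each case a single family of states approaches the bound at all orders.*

Behind equation (3) is an exact representation. Each equilibrium state and reference mode determine numbers $p_j\ge0$, with $b=1-\sum_jp_j\ge0$, such that

$$\sum_{n\ge0}\frac{g^{(n)}}{(n!)^2}s^n=e^{bs}\prod_j(1+p_js),\qquad \varepsilon=\sum_jp_j^2. \tag{4}$$

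Thus $g^{(n)}/n!$ is the probability that $n$ people all have different birthdays, when day $j$ has probability $p_j$ and the remaining probability $b$ is spread over a continuum. Physically, the mode behaves as if it were fed by an ideal thermal source and by independent sources holding at most one atom each. This is true even in a superfluid. Bunching falls short of $n!$ because no single-atom source can contribute twice.

| $g^{(2)}$ | $g^{(3)}$ | $g^{(6)}$ | $g^{(10)}/10!$ |
|---|---|---|---|
| 1.995 | 5.955 – 5.957 | 693 – 697 | 0.892 – 0.914 |
| 1.98 | 5.821 – 5.832 | 617 – 638 | 0.628 – 0.737 |
| 1.92 | 5.299 – 5.376 | 376 – 472 | 0.124 – 0.376 |

**Table 1. Correlations allowed by a given two-body amplitude.** The entries are the two sides of equation (3), rounded outwards.

The allowed intervals are narrow (Table 1), because the two bounds agree to first order in $\varepsilon$:

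$$0\le\frac{g^{(n)}}{n!}-1+\binom n2\varepsilon\le2\binom n3\varepsilon^{3/2}. \tag{5}$$

They also locate the breakdown of ideal bunching. Along any sequence of equilibrium states and orders $n\ge2$, the ratio $g^{(n)}/n!$ tends to one **if and only if** $n^2\varepsilon\to0$. It tends to zero if $n^2\varepsilon\to\infty$. The bounds can be used in reverse as well. For example, $g^{(6)}\ge620$ forces $\varepsilon<0.013$, which in turn gives $g^{(10)}>0.54\times10!$.

Wick's theorem asserts more than the height of one peak. It expresses each correlation function as a permanent of one-body functions. Our second result shows that $\varepsilon$ controls this full statement. Let $\Phi(t)=t^2/[2(1-t)]$ for $0\le t<1$, and $\Phi(t)=\infty$ for $t\ge1$.

**Theorem 2.** *In every equilibrium state, and for every $n$, any complex mode with $|f|\le u$ and $\nu_f>0$ satisfies*

$$\left|\frac{g_f^{(n)}}{n!}-1\right|\le\Phi\!\left(4n\sqrt\varepsilon\,\frac{\nu_0}{\nu_f}\right). \tag{6}$$

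*For any complex modes with $|f_i|,|h_i|\le u$,*

$$\left|\Big\langle\prod_{i=1}^n\hat A^\dagger(f_i)\prod_{i=1}^n\hat A(h_i)\Big\rangle-\sum_{\pi\in S_n}\prod_{i=1}^n\big\langle\hat A^\dagger(f_i)\hat A(h_{\pi(i)})\big\rangle\right|\le n!\,\nu_0^{\,n}\,\Phi\big(30n\sqrt\varepsilon\,\big). \tag{7}$$

With $u=1$, these bounds cover all momenta, equal or unequal. They also cover ballistic expansion for a finite time, which changes only the phase and overall scale of the detected mode. The error is $O(n^2\varepsilon)$ on the scale $n!\,\nu_0^n$ of the peak. By equation (5) this order is optimal, although we have not optimised the constants 4 and 30.

An amplitude obtained by integrating numerator and denominator separately over momentum, as in Ref. [3], is a weighted mean of the $g_f^{(n)}$. Over any window of momenta it therefore obeys (6), with $\nu_f$ replaced by its minimum in the window.

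The ceiling $n!$ does require a mode of uniform phase. In the ground state of two atoms in a symmetric double well, the antisymmetric mode holds both atoms with some probability $w$ and is otherwise empty. Its bunching is $g_f^{(2)}=1/(2w)$, which diverges as $U\to0$. A dependence on $\nu_0/\nu_f$ in (6) is thus unavoidable.

We emphasise what remains as input. The theorems do not compute $\varepsilon$, which must be measured or calculated at the two-body level. For $u=1$, the quantity $-2\varepsilon\nu_0^2$ is the integral of the connected two-body density matrix. If this integral and $\nu_0$ both grow in proportion to the volume $\mathcal V$, as expected when the correlation length is finite, then $\varepsilon=O(1/\mathcal V)$ and Wick's theorem holds for all $n=o(\sqrt{\mathcal V})$. In a pure condensate $\varepsilon\approx1/2$, and (3) still applies.

Our proof does not cover fixed atom number at nonzero temperature, interactions of finite range, or hopping with magnetic flux. The data of Ref. [3] involve transverse excitations and an average over momenta, so we do not reanalyse them. The zero-momentum counts of Ref. [7] are the kind of data to which (3) applies most directly.

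In conclusion, the factorial law observed up to sixth order extends, with a controlled error, to interacting bosons at all orders below $\varepsilon^{-1/2}$, and fails beyond that scale. Since equation (3) contains no model parameters and is unaffected by a uniform detection efficiency, it also provides a test of thermalization. A single-mode measurement outside its bounds excludes every equilibrium state of (1) and (2), whatever the trap, temperature or coupling.

# SUPPLEMENTARY INFORMATION

**METHODS**

We treat the lattice first and take the continuum limit at the end. All correlations are contained in the power series

$$\mathcal G(f,h)=\big\langle e^{\hat A^\dagger(f)}e^{\hat A(h)}\big\rangle=\sum_{n\ge0}\frac{\langle\hat A^\dagger(f)^n\hat A(h)^n\rangle}{(n!)^2},$$

where unequal powers drop out by number conservation. In a thermal state of (1), $U_x>0$ bounds the energy below by a quadratic function of $N$ with positive leading coefficient. Hence $\langle e^{s\hat N}\rangle<\infty$ for every $s$, and all coefficients are finite.

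Call a polynomial *stable* if it does not vanish when all its variables have positive real part. Call a polynomial in $(f,h)$ *admissible* if it is stable, equals 1 at the origin, has nonnegative coefficients, and has equal degree in $f$ and $h$ in every monomial.

**Lemma 1.** *In every lattice equilibrium state, $\mathcal G$ is a coefficientwise limit of admissible polynomials.*

*Proof.* Let $\mathcal S$ consist of the stable polynomials and zero. By Hurwitz's theorem, $\mathcal S$ is closed under limits at bounded degree.

If $P$ is stable, then on the product of right half-planes

$$\operatorname{Re}(\partial_jP/P)\ge0. \tag{S1}$$

Indeed, with the other variables fixed, this ratio is a sum of terms $1/(z_j-r)$ with $\operatorname{Re}r\le0$. By the open mapping theorem, a holomorphic function with nonnegative real part on this domain either has no zero or vanishes identically. In particular $\partial_jP\in\mathcal S$.

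For $s>0$, the following operations preserve $\mathcal S$. They are classical: (ii) yields a multiplier of Laguerre's, and (iii) is a case of the Lieb–Sokal lemma [17]; see also Ref. [18].

(i) The substitutions $z_y\to z_y+sz_x$ and $z_x\to sz_x$. These map the domain into itself.

(ii) The operator $1+sz_x\partial_x$. It gives $z_xP\,(1/z_x+s\,\partial_xP/P)$, and the last factor has positive real part.

(iii) The operator $1+s\partial_i\partial_j$. Put $Q=\partial_jP$. If $Q=0$, then $P$ is unchanged. Otherwise $Q$ is stable, and
$$(P+s\partial_iQ)/Q=P/Q+s\,\partial_iQ/Q$$
has nonnegative real part by (S1). It therefore has no zero or vanishes identically.

Now represent Fock states by polynomials, with $\hat a_x^\dagger=z_x$, $\hat a_x=\partial_x$ and $\hat n_x=z_x\partial_x$. The hopping factor $e^{sz_x\partial_y}$ and the factor $e^{t\hat n_x}$, for any real $t$, are the substitutions (i). For the interaction, use

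$$e^{-\tau\hat n_x^2/2}=\lim_{l\to\infty}\big[(1+s\hat n_x)e^{-s\hat n_x}\big]^l,\qquad s=\sqrt{\tau/l}.$$

This is where repulsion, $\tau>0$, enters. The Trotter formula on polynomials of bounded degree now shows that $e^{-\beta\hat H}$ preserves $\mathcal S$, also in the presence of spectator variables. It shows too that $e^{-\beta\hat H}$ has nonnegative matrix elements between monomials.

To an operator $\hat B$ supported on finitely many monomials, assign the polynomial

$$B(z,w)=\sum_\alpha(\hat Bz^\alpha)\,w^\alpha/\alpha!,$$

where $\alpha$ is a multi-index. Then

$$\operatorname{Tr}\big[\hat Be^{\hat A^\dagger(f)}e^{\hat A(h)}\big]=\big(e^{\partial_z\cdot\partial_w}B\big)(z=h,\,w=f). \tag{S2}$$

By linearity it suffices to check this for $B=z^\sigma w^\gamma$. The left side is then

$$\partial_z^\gamma\big[e^{f\cdot z}(z+h)^\sigma\big]_{z=0}=(f+\partial_h)^\gamma h^\sigma=e^{\partial_f\cdot\partial_h}f^\gamma h^\sigma,$$

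as required. The operator $e^{\partial_z\cdot\partial_w}$ is a limit of products of operators (iii). So the trace in (S2) belongs to $\mathcal S$ whenever $B$ does.

For a thermal state take $\hat B_M=e^{-\beta\hat H}\hat C_M$, where

$$\hat C_Mz^\alpha=c_M(\alpha)z^\alpha,\qquad c_M(\alpha)=\prod_x\prod_{j=0}^{\alpha_x-1}(1-j/M).$$

The binomial theorem gives

$$B_M(z,w)=e^{-\beta\hat H}\prod_x(1+z_xw_x/M)^M,$$

with $\hat H$ acting on $z$. The product is stable because $|\arg(z_xw_x)|<\pi$. Hence $B_M\in\mathcal S$.

The operator $\hat B_M$ conserves number, has nonnegative matrix elements and has positive trace. Dividing (S2) by $\operatorname{Tr}\hat B_M$ therefore gives an admissible polynomial. Since $c_M(\alpha)$ increases to 1 as $M\to\infty$, monotone convergence shows that its coefficients tend to those of $\mathcal G$.

For $N$ atoms on a connected lattice, the Perron–Frobenius theorem gives a unique ground state $\psi(z)$ with positive coefficients. It is the normalised limit of $e^{-\beta\hat H}(\sum_xz_x)^N$ as $\beta\to\infty$, so it is stable. Its projector has $B=\psi(z)\psi(w)$, and (S2) applies directly. ∎

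A non-strict inequality between continuous functions of finitely many coefficients can thus be proved for admissible polynomials and then passed to the limit. For the same reason we may assume that $u>0$ at every site.

**The reference mode.** Let $\mathcal G$ be admissible with $\nu_0>0$, and put $F(s)=\mathcal G(u,su)$. Then $F(\zeta^2)=\mathcal G(\zeta u,\zeta u)\ne0$ for $\operatorname{Re}\zeta>0$. Since $F(0)=1$, all zeros of $F$ are real and negative. Therefore

$$F(s)=\prod_j(1+\nu_0p_js),\qquad p_j>0,\quad\sum_jp_j=1. \tag{S3}$$

This passage from zero-free regions to moments follows Newman [11]. Comparing coefficients gives

$$P_n\equiv g^{(n)}/n!=n!\,e_n(p),$$

where $e_n$ is the elementary symmetric polynomial. So $P_n$ is the probability that $n$ independent draws $X_1,\dots,X_n$ from the distribution $p$ are distinct. In particular $\varepsilon=\sum_jp_j^2\in[0,1]$.

To obtain (4), order the $p_j$ of each approximating polynomial decreasingly, so that $p_j\le1/j$. Choose a subsequence along which every $p_j$ converges. By dominated convergence, so does $\sum_jp_j^m$ for each $m\ge2$. These sums fix every coefficient of $\log F$ beyond the linear one. The missing linear weight is $b=1-\sum_jp_j$.

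For the lower bound in (3) we use an inequality of the Moon–Moser type [19]. If $P_n>0$, then by symmetry

$$P_{n+1}/P_n=1-n\,\mathbb E\big[p_{X_1}\mid X_1,\dots,X_n\text{ distinct}\big].$$

The conditional probability of $X_1=j$ is proportional to $p_jw_j$, where $w_j$ is $e_{n-1}$ evaluated with $p_j$ omitted. The difference $w_j-w_l$ equals $p_l-p_j$ times $e_{n-2}$ evaluated with both omitted, where $e_{-1}=0$. Hence

$$\sum_{j,l}p_jp_l(p_j-p_l)(w_j-w_l)\le0,\qquad\text{that is,}\qquad\sum_jp_j^2w_j\le\varepsilon\sum_jp_jw_j.$$

It follows that $P_{n+1}\ge(1-n\varepsilon)P_n$, which is trivially true also when $P_n=0$. Induction proves the lower bound.

For the upper bound, take $p,q\ge0$ and set $r=\sqrt{p^2+q^2}$ and $d=p+q-r\ge0$. The series $(1+ps)(1+qs)$ and $(1+rs)e^{ds}$ agree through order $s^2$, because $rd+d^2/2=pq$. The second has nonnegative coefficients thereafter, so it dominates the first coefficientwise. This replacement preserves both the linear coefficient and the sum of the squared weights. Repeating it shows that $\prod_j(1+p_js)$ is dominated by

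$$(1+\sqrt\varepsilon\,s)\,e^{(1-\sqrt\varepsilon)s}.$$

Multiplying the coefficient of $s^n$ by $n!$ gives the upper bound in (3).

That bound equals $\Pr(Y\le1)$, where $Y$ is binomial with $n$ trials and success probability $\sqrt\varepsilon$. It is therefore less than 1 when $\varepsilon>0$ and $n\ge2$. Every integer $Y\ge0$ satisfies $\mathbf 1_{Y\ge2}\ge\binom Y2-2\binom Y3$, and averaging gives the right side of (5). The left side follows from $\prod_j(1-j\varepsilon)_+\ge1-\binom n2\varepsilon$. The upper bound is also at most $(1+t)e^{-t}$ with $t=(n-1)\sqrt\varepsilon$. Together with the left side of (5), this proves the stated threshold.

Suppose that $\varepsilon=0$. Then $g^{(n)}=n!$ for all $n$. Normalise $u$ and let $\hat N_u$ count the atoms in that mode. The average

$$\langle(1+s)^{\hat N_u}\rangle=\sum_n(\nu_0s)^n$$

would diverge at $s=1/\nu_0$. But it is at most $\langle(1+s)^{\hat N}\rangle$, which is finite. Hence $\varepsilon>0$.

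For sharpness, take $J=0$ and $u=1$. With $M$ identical sites of mean occupation $q$, the limit $U\to\infty$ gives $F=(1+qs)^M$. Then $\varepsilon=1/M$ and the lower bound is attained at all orders. With two sites, the limits $U_1\to\infty$ and $U_2\to0$, taken at $V_2>0$, give $F=(1+q_1s)e^{q_2s}$. The upper bound is attained at all orders, and $\sqrt\varepsilon=q_1/(q_1+q_2)$ ranges over $(0,1)$. The case $\varepsilon=1$ is the first example with $M=1$. This proves Theorem 1 on the lattice.

**Modes of arbitrary phase.** Write $\log\mathcal G=\sum_{m\ge1}K_m(f,h)$, where $K_m$ has degree $m$ in each of $f$ and $h$.

**Lemma 2.** *If $|f|,|h|\le u$, then $|K_1(f,h)|\le\nu_0$ and*

$$|K_m(f,h)|\le\frac{(4\nu_0\sqrt\varepsilon)^m}{m}\qquad(m\ge2). \tag{S4}$$

*Proof.* We may take $\mathcal G$ admissible. The first claim holds because its coefficients are nonnegative. For the second we use a theorem of Borcea and Brändén (Ref. [18], Theorem 1.13), which rests on that of Helton and Vinnikov [20]:

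> A real polynomial $R(s_1,s_2)$ that does not vanish when $\operatorname{Im}s_1>0$ and $\operatorname{Im}s_2>0$ can be written as $\pm\det(s_1A_1+s_2A_2+C)$, with real symmetric matrices $A_1,A_2\ge0$ and $C$.

Put $\xi=(f,h)$ and $\mathbf u=(u,u)$. Suppose first that $\xi$ is real and $|\xi|<\mathbf u$ in every component. The vectors $v_\pm=(\mathbf u\pm\xi)/2$ are then positive. Since $\mathcal G$ is even and stable, the polynomial

$$R(s_1,s_2)=\mathcal G\big(i(s_1v_++s_2v_-)\big)$$

is real and satisfies the hypothesis of the theorem. As $R(0,0)=1$, the matrix $C$ is invertible and $R=\det[1+C^{-1}(s_1A_1+s_2A_2)]$.

Let $S=A_1+A_2$. Since $-S\le A_1-A_2\le S$, we can write $A_1-A_2=S^{1/2}DS^{1/2}$ with $\|D\|\le1$. In terms of the symmetric matrix $X=S^{1/2}C^{-1}S^{1/2}$,

$$\det(1+sX)=R(s,s)=F(-s^2),\qquad\det(1+sXD)=R(s,-s)=\mathcal G(is\xi).$$

By (S3), the first identity says that the nonzero eigenvalues of $X$ are $\pm\sqrt{\nu_0p_j}$. Taking the logarithm of the second gives

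$$(-1)^mK_m(\xi)=-\frac{\operatorname{Tr}(XD)^{2m}}{2m}.$$

Hölder's inequality for Schatten norms then yields, for $m\ge2$,

$$|K_m(\xi)|\le\frac{\operatorname{Tr}X^{2m}}{2m}=\frac{\nu_0^m}{m}\sum_jp_j^m\le\frac{(\nu_0\sqrt\varepsilon)^m}{m}.$$

By continuity this holds for all real $\xi$ with $|\xi|\le\mathbf u$.

For complex $\xi$, note that $K_m(\xi)$ is the coefficient of $e^{2im\theta}$ in $K_m(e^{i\theta}\xi+e^{-i\theta}\bar\xi)$. The argument is real and bounded by $2\mathbf u$, and $K_m$ is homogeneous of degree $2m$. This costs a factor $4^m$ and proves (S4). ∎

To pass from cumulants to moments we use

$$\exp\sum_{m\ge2}\frac{s^m}{m}=\frac{e^{-s}}{1-s}=1+\sum_{l\ge2}d_ls^l,\qquad d_l=\sum_{j=0}^l\frac{(-1)^j}{j!}\in[0,\tfrac12]. \tag{S5}$$

The ratio $g_f^{(n)}/n!$ is $n!/\nu_f^n$ times the coefficient of $s^n$ in

$$\mathcal G(f,s\bar f)=e^{\nu_fs}\exp\sum_{m\ge2}K_m(f,\bar f)s^m.$$

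Equations (S4) and (S5) therefore give

$$\left|\frac{g_f^{(n)}}{n!}-1\right|\le\sum_{l=2}^n\frac{n!}{(n-l)!}\,d_l\left(\frac{4\nu_0\sqrt\varepsilon}{\nu_f}\right)^l\le\frac12\sum_{l\ge2}\left(\frac{4n\nu_0\sqrt\varepsilon}{\nu_f}\right)^l,$$

which is (6).

For (7), the joint cumulant $\kappa_m$ of $m$ creation and $m$ annihilation operators is the coefficient of $\prod_{i=1}^m\omega_i\omega_i'$ in $K_m(\sum_i\omega_if_i,\sum_i\omega_i'h_i)$. When $|\omega_i|=|\omega_i'|=1$, both arguments are bounded by $mu$. Cauchy's estimate, with $m^m\le e^mm!$ and $4e^2<30$, gives

$$|\kappa_m|\le(m!)^2b_m,\qquad b_1=\nu_0,\qquad b_m=\frac{(30\nu_0\sqrt\varepsilon)^m}{m}\quad(m\ge2).$$

The moment in (7) is a sum of products of cumulants. The sum runs over partitions of the $2n$ operators into blocks with equally many creation and annihilation operators. Partitions into pairs give the permanent.

In each remaining term, replace every $|\kappa_m|$ by $(m!)^2b_m$. These numbers are the joint cumulants of $\exp\sum_mb_m(\sum_i\omega_i)^m(\sum_i\omega_i')^m$. Their sum over all partitions is thus $(n!)^2$ times the coefficient of $s^n$ in $\exp\sum_mb_ms^m$, and the pair partitions contribute $n!\,\nu_0^n$ of it. By (S5), the remainder is at most

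$$n!\,\nu_0^n\sum_{l=2}^n\frac{n!}{(n-l)!}\,d_l\,(30\sqrt\varepsilon)^l\le n!\,\nu_0^n\,\Phi(30n\sqrt\varepsilon).$$

This proves Theorem 2 on the lattice.

**The continuum limit.** It remains to show that the moments of (2) are limits of lattice moments, and that $\langle e^{s\hat N}\rangle<\infty$. Set $\hbar^2/2m=1$ and take the sites $\delta,2\delta,\dots,L-\delta$, with

$$J=\delta^{-2}\ \text{between neighbours},\qquad V_x=V(x)+2\delta^{-2},\qquad U=c/\delta.$$

Identify lattice wavefunctions isometrically with step functions on cells of width $\delta$. Between such states, products of $\hat A^\dagger(f)$ and $\hat A(h)$ in normal order have the matrix elements of their lattice counterparts, with $f_x=\delta^{-1/2}\int_{\text{cell }x}f$ and likewise for $h$. This map preserves the conditions $u\ge0$ and $|f|\le u$.

First fix $N$. Let $q(r)$ be the squared norm of a wavefunction $\psi$, extended by zero, on the hyperplane $x_1-x_2=r$. The contact energy of this pair is $c\,q(0)$. On the lattice and in the continuum alike, the Cauchy–Schwarz inequality gives

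$$\big|q(r)^{1/2}-q(0)^{1/2}\big|\le|r|^{1/2}\|\nabla\psi\|.$$

For normalised states of bounded energy, we may therefore replace $q(0)$ by its average over $0\le r\le\eta$, with an error $O(\eta^{1/2})$ uniform in $\delta$. That average is the expectation of a bounded potential. Hence the contact energy converges along any sequence of bounded energy that converges in $L^2$.

The multilinear interpolants of a normalised lattice sequence of bounded energy are bounded in $H_0^1$. They differ from the step functions by $O(\delta)$ in $L^2$. A subsequence thus converges in $L^2$ to an element of $H_0^1$. Its discrete gradients converge weakly, so the energy of the limit is at most the lower limit of the lattice energies.

Conversely, smooth symmetric functions of compact support form a core for the continuum energy, and the energies of their lattice samples converge. By the min–max principle, each $N$-body eigenvalue converges as $\delta\to0$. Along a subsequence, the eigenvectors converge to an orthonormal eigenbasis of (2).

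Finally, we need a bound that is uniform in $\delta$ and summable over $N$. Divide the chain into blocks with lengths between $\ell$ and $2\ell$, and discard the nonnegative gradient terms between blocks. For two atoms in one block, comparing $\psi(x_1,x_2)$ with $\psi(x_2,x_2)$ gives

$$\|\psi\|^2\le4\ell\,q(0)+8\ell^2\|\nabla\psi\|^2.$$

Their kinetic plus contact energy is therefore at least $E_\ell=\min(c/4\ell,\,1/8\ell^2)$. Group the atoms of each block into disjoint pairs and discard all other repulsion. At most one atom per block is unpaired, so the total kinetic plus contact energy is at least $E_\ell(N-L/\ell)/2$.

Now $E_\ell\to\infty$ as $\ell\to0$, and $V$ is bounded. So for every $E>0$ there is a constant $C_E$ such that, for all small $\delta$,

$$\hat H_\delta\ge\tfrac12\hat T_\delta+E\hat N-C_E,$$

where $\hat T_\delta$ is the kinetic energy. Its one-body levels satisfy $4\delta^{-2}\sin^2(j\pi\delta/2L)\ge4j^2/L^2$. By min–max, the ordered $N$-body levels of $\hat H_\delta+C_E$ lie above those of an ideal Bose gas with one-body energies $E+2j^2/L^2$, $j\ge1$. For $\beta E>s\ge0$, the Boltzmann weights of that gas are summable against $e^{sN}$.

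On the $N$-atom space, the operator $\prod_i\hat A^\dagger(f_i)\prod_i\hat A(h_i)$ has norm at most $N^n\prod_i\|f_i\|_2\|h_i\|_2$. Dominated convergence therefore gives convergence of the partition function and of every moment. It also gives $\langle e^{s\hat N}\rangle<\infty$ for (2). The inequalities above and the representation (4) pass to this limit, and the argument for $\varepsilon>0$ applies unchanged. This completes the proofs of Theorems 1 and 2. ∎
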